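\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Li}{\operatorname{Li}}\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\title{Gaps between small coefficients and conjectures of Andrews}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Andrews conjectured that the coefficients $V_1(n)$ of the series $v_1(q)$ from Ramanujan's ``Lost'' Notebook tend to infinity in absolute value, and that four consecutive ones almost always take each sign twice. Folsom, Males, Rolen and Storzer proved both assertions outside a set of density zero. We show that the first has at most $O(\log\log\log X)$ exceptions up to $X$, and we count the exceptions to the second with an error of the same size. The proof combines a uniform asymptotic expansion of $V_1(n)$, congruences for the coefficients of this expansion, and a gap principle based on Runge's method and Eisenstein's theorem.
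\end{abstract}
\maketitle

\section{Introduction and statement of results}

Among the $q$-series that Andrews \cite{A} singled out from Ramanujan's ``Lost'' Notebook is
\[
v_1(q):=\sum_{m\ge0}\frac{q^{m(m+1)/2}}{(-q^2;q^2)_m}=:\sum_{n\ge0}V_1(n)q^n,
\]
where $(a;q)_m:=\prod_{0\le j<m}(1-aq^j)$. Its coefficients count odd-even partitions with a sign determined by the rank. Two of Andrews' predictions about them are as follows.

\begin{conj}[Conjecture 3 \cite{A}]
The sequence $|V_1(n)|$ tends to infinity.
\end{conj}
\begin{conj}[Conjecture 4 \cite{A}]
Almost all blocks $V_1(n),\dots,V_1(n+3)$ have two positive and two negative entries.
\end{conj}

Folsom, Males, Rolen and Storzer \cite[Theorem 1.1]{FMRS} proved Conjecture~4, and proved Conjecture~3 outside a set of density zero. Their discrepancy argument allows $O(\sqrt X)$ exceptions up to $X$ in both cases. El Bachraoui \cite{EB} then treated Andrews' Conjectures~5 and~6, which concern triples of equal sign. For Andrews' companion series $v_2,v_3,v_4$, the density results were obtained by Kalita, Kundu, Storzer and Wang \cite{KKSW}, and the analogues of Conjectures~5 and~6 by Kalita \cite{K}.

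Let $G:=\Im\Li_2(e^{\pi i/3})=1.01494\ldots$ be Gieseking's constant, and put $\tau:=\sqrt G/2$.

\begin{theorem}\label{main}
The following hold as $X\to\infty$.
\begin{enumerate}
\item Let $\delta>0$. All but $O_\delta(\log\log\log X)$ positive integers $n\le X$ satisfy
\begin{equation}\label{lower}
|V_1(n)|>\exp\bigl(\tau\sqrt n-(\log n)^{1+\delta}\bigr).
\end{equation}
\item The number of $n\le X$ for which $V_1(n),\dots,V_1(n+3)$ fails to have two positive and two negative entries is
\[
\frac2\pi\sqrt{GX}+O(\log\log\log X).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
We do not prove Conjecture~3 in full. A small coefficient forces an approximate relation between $\tau$ and $\pi$ (Lemma~\ref{phase}). We eliminate both constants from three such relations, so we need no information on their arithmetic nature. For the same reason we cannot exclude an isolated exception.
\end{remark}

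\subsection{The asymptotics of $V_1$}
The leading term of $V_1(n)$ was found in \cite[Theorem 1.3]{FMRS}. We work at the zeros of that term, and need a number of further terms that grows with $n$. Throughout, let
\[
K:=\Q(\sqrt2,\sqrt3),\quad \varepsilon:=(-1)^n,\quad u:=\tau\sqrt n,\quad
\beta:=\frac{1-i}2,\quad \gamma^\pm:=\frac{(2+\sqrt3)^{\pm1/4}}{2\sqrt[4]3},
\]
and let $Y_k(x):=\sum_{j=0}^k\frac{(k+j)!}{(k-j)!\,j!}(x/2)^j\in\Z[x]$ be the Bessel polynomials.

\begin{theorem}\label{asymp}
For each $\varepsilon=\pm1$, let $\Phi(h)=\sum c_kh^k\in K[[h]]$ be the series \eqref{Phi}, which has $c_0=1$ and $c_1=\frac{5\sqrt3}{216}+\varepsilon\frac{\sqrt2}3$. There is a constant $C$ such that, uniformly for $1\le M\le\log n$,
\[
V_1(n)=(\gamma^++\varepsilon\gamma^-)\sqrt{\frac2n}\,e^u
\left(\Re\Bigl[i^{-n}e^{i(u+\pi/4)}\sum_{k<M}c_k\Bigl(\frac{\beta u}n\Bigr)^kY_k\Bigl(-\frac\beta u\Bigr)\Bigr]
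+O\Bigl(\frac{(CM)^{CM}}{n^{M/2}}\Bigr)\right).
\]
\end{theorem}

In particular, the constant $\tau$ in \eqref{lower} is best possible. Our arithmetic input describes where a prime first enters the denominators of $\Phi$. Every prime $p\equiv-1\pmod{24}$ splits completely in $K$, and we fix an embedding $K\subset\Q_p$ for each.

\begin{theorem}\label{cong}
Let $p\equiv-1\pmod{24}$ be prime. Then $c_k\in\Z_p$ for $k\le p-3$, and there is an $\alpha\in\Z_p$ with
\[
pc_{p-2}\equiv\alpha,\qquad pc_{p-1}\equiv\alpha c_1,\qquad pc_p\equiv\alpha c_2+c_1\pmod{p\Z_p}.
\]
\end{theorem}

\subsection{Gaps between exceptions}
Fix $\delta>0$, and call $n$ \emph{exceptional} if \eqref{lower} fails.

\begin{theorem}\label{gap}
There are constants $r\in\Z_{>0}$ and $\delta_1>0$ with the following properties.
\begin{enumerate}
\item For large $N$, the interval $[N,N^3]$ contains fewer than $r$ exceptional integers of each parity.
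\item Let $n_1,n_2,n_3$ be large exceptional integers of the same parity, with $n_2\ge n_1^3$ and $n_3\ge n_2^3$. Then $\log n_3\ge(\log n_1)^{1+\delta_1}$.
\end{enumerate}
\end{theorem}

Part (1) uses the determinant method of Bombieri and Pila \cite{BP}. It is the analogue of Wilkie's $O(\log\log X)$ bound for integer points on subanalytic curves \cite{W}. Part (2) is the main point of the paper, and it accounts for the third logarithm. Its proof draws on Runge's method and on quantitative forms of Eisenstein's theorem (see \cite{BB}). Our proof of Theorem~\ref{asymp} follows the plan of \cite{FMRS}, a contour integral followed by the Circle Method, with contours chosen to give uniform bounds. We use formal Gaussian integration as in Garoufalidis and Zagier \cite{GZ}. The shape of Theorem~\ref{cong} was suggested by the Frobenius congruences of Garoufalidis, Scholze, Wheeler and Zagier \cite{GSWZ}, but we prove it directly.

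After some preliminaries in Section~2, we prove Theorems~\ref{asymp}, \ref{cong} and~\ref{gap} in Sections~3, 4 and~5. Section~6 deduces Theorem~\ref{main}, and Section~7 describes all large triples of equal sign.

\section{Preliminaries}

\subsection{The dilogarithm}
For $0\le\theta\le2\pi$ one has (see \cite{Z})
\begin{equation}\label{circle}
\Li_2(e^{i\theta})=\frac{\pi^2}6-\frac{\pi\theta}2+\frac{\theta^2}4+i\Cl_2(\theta),\qquad
\Cl_2(\theta):=-\int_0^\theta\log\Bigl(2\sin\frac v2\Bigr)dv,
\end{equation}
and $|\Cl_2|\le\Cl_2(\pi/3)=G$. By the maximum principle, $\Re\Li_2\ge\Li_2(-1)$ and $|\Im\Li_2|\le G$ on the closed unit disc. Put $\kappa:=G/8=\tau^2/2$. For $X\ge0$ and $\omega=1+i\lambda$ with $\lambda\in\R$, let
\[
f_\pm(X,\omega):=-\frac{X^2}2+\Re\frac{\Li_2(\pm1)-\Li_2(\pm e^{-2X\omega})}{2\omega}
=-\int_0^X\log|e^{v\omega}\mp e^{-v\omega}|\,dv.
\]

\begin{lemma}\label{fpm}
We have $f_\pm\le-\frac{X^2}2+\frac{\pi^2}{6|\omega|}$, $f_+\le\frac12$, and $f_-\le\frac{G^2}{2\pi^2}<\frac\kappa2$.
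\end{lemma}

\begin{proof}
The first bound is trivial, and the second follows from $|e^{v\omega}-e^{-v\omega}|\ge2v$. For the third, assume $\lambda\ge0$. If $X\lambda\le\pi/2$, then $f_-\le-\int_0^X\log(2\cos v\lambda)\,dv\le0$. Otherwise the bounds for $\Li_2$ give $f_-\le-\frac{\pi^2}{8\lambda^2}+\frac G{2\lambda}\le\frac{G^2}{2\pi^2}$. Finally, $8G<\pi^2$.
\end{proof}

\subsection{Formal Gaussian integration}
Let $s(y):=\Cl_2(4y)/8$, so that $s'=-\frac12\log(2\sin2y)$ and $s''=-\cot2y$. On $[0,\pi/4]$ we have $0\le s\le\kappa$, and $s=\kappa$ only at $y_0:=\pi/12$. Put $x:=y-y_0$ and $\nu:=1/\sqrt3$, and define $w=x+O(x^2)$ by $s(y)=\kappa-w^2/(2\nu)$.

For $f\in\C[[x,h]]$, form $\langle f\rangle\in\C[[h]]$ by expanding $f\,dx/dw$ in powers of $w$, deleting the odd powers, and replacing $w^{2j}$ by $(2j-1)!!\,(\nu h)^j$. Directly from the definition,
\begin{equation}\label{deriv}
\frac d{dh}\langle f\rangle=\langle\partial_hf\rangle+\frac{\langle w^2f\rangle}{2\nu h^2}-\frac{\langle f\rangle}{2h}.
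\end{equation}
Residues do not depend on the coordinate. So for any coordinate $\eta=x+O(x^2)$ we have Perron's formula
\begin{equation}\label{perron}
\langle f\rangle=\sum_{j\ge0}(2j-1)!!\,(\nu h)^j\,[\eta^{2j}]\bigl(fx'R^{-j-1/2}\bigr),\qquad
x':=\frac{dx}{d\eta},\quad R:=\frac{w^2}{\eta^2}.
\end{equation}

Let $B_k(\cdot)$ be the Bernoulli polynomials and $E_k$ the Euler numbers. For $\sigma=\pm1$, put $g_\sigma(y,h):=\exp\sum_{k\ge0}U_k(y)h^k$, where
\[
U_k:=\frac{B_{k+1}(1/2)}{(k+1)!}s^{(k+1)}\quad(k\text{ odd}),\qquad
U_k:=\frac{\sigma E_k}{2^{k+2}k!}(\log\cot)^{(k)}\quad(k\text{ even}).
\]
We have $g_\sigma(y_0,0)=(2+\sqrt3)^{\sigma/4}$, and we set $\widehat g_\sigma:=g_\sigma/g_\sigma(y_0,0)\in K[[x,h]]$. Write $\langle\widehat g_\sigma\rangle=\sum c_k^\sigma h^k$, and define
\begin{equation}\label{Phi}
\Phi:=\langle g\rangle,\qquad
g:=\frac{\gamma^+\widehat g_++\varepsilon\gamma^-\widehat g_-}{\gamma^++\varepsilon\gamma^-}
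=\sum_{\sigma=\pm1}\frac{1+\sigma(\sqrt3-\varepsilon\sqrt2)}2\,\widehat g_\sigma.
\end{equation}
At $y_0$ we have $U_1=\sqrt3/24$, $U_0'=-\sigma$, $U_0''=2\sqrt3\sigma$, $s'''=8$ and $s^{(4)}=-32\sqrt3$. Hence
\[
c_1^\sigma=U_1+\frac\nu2(U_0''+U_0'^2)+\frac{\nu^2}2U_0's'''+\frac{\nu^2}8s^{(4)}+\frac{5\nu^3}{24}s'''^2
=\frac{77\sqrt3}{216}-\frac\sigma3.
\]
This agrees with \cite[Theorem 1.2 (3)]{FMRS} and gives the stated value of $c_1$.

\subsection{The phase series}
Taking imaginary parts coefficientwise, define
\[
\Psi(a,b):=\sum_{k\ge0}c_k(\beta b)^kY_k(-\beta a),\qquad J(a,b):=\frac1b\Im\log\Psi(a,b)\in K[[a,b]].
\]
We write $J=J_0+J_aa+J_bb+\cdots$, and note that $J_a=c_1/2\ne0$.

Call a power series over $K(i)$ in finitely many variables \emph{moderate} if there is a $C$ with the following property. For every $k\ge2$, the coefficients of total degree at most $k$ have a common denominator at most $\exp(k^C)$, and all their conjugates have modulus at most $\exp(k^C)$. Moderate series are closed under sums, products, imaginary parts, and substitution of series without constant term. The series $g$ is moderate by its definition, and $\Phi$ is moderate by \eqref{perron} with $\eta=x$. So $\Psi$ and $J$ are moderate.

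\section{Proof of Theorem \ref{asymp}}

In this section $|q|=e^{-t}$ with $t\to0^+$, and $P_m(q)$ is the $m$th summand of $v_1(q)$. The positive constants $C$ and $\delta_0$ may change from line to line.

\subsection{Minor arc estimates}

\begin{lemma}\label{minor}
We have $v_1(q)\ll e^{(\kappa/2-\delta_0)/t}$ unless $q=\pm ie^{-t(1+i\lambda)}$ with $|\lambda|\le7$.
\end{lemma}

\begin{proof}
Expanding the logarithms gives
\[
t\log|P_m(q)|=-\frac{t^2m(m+1)}2+\Re\sum_{r\ge1}\frac{(-1)^rt}r\,\frac{q^{2r}(1-q^{2rm})}{1-q^{2r}}.
\]
The $r$th term has modulus at most $r^{-2}$. So the summands with $m>2/t$ contribute $O(1)$. By compactness, it suffices to show that $\limsup t\log|P_m|<\kappa/2$ along any admissible sequence with $mt\to X$ and $q=\zeta e^{-z}$, where $|\zeta|=1$, $z\to0$, and $z/t$ tends to some $\omega$ or to $\infty$.

We may pass to the limit termwise, and only those $r$ with $\zeta^{2r}=1$ can contribute. If there are none, or if $z/t\to\infty$, the limit is $-X^2/2$. Otherwise let $d$ be the order of $\zeta^2$. The limit is then $d^{-2}f_\pm(dX,\omega)$, with sign $(-1)^d$. By Lemma~\ref{fpm} it is at most $G^2/(2\pi^2)$ for odd $d$, and at most $1/32$ for even $d\ge4$. For $d=2$ we have $|\omega|\ge7$, so it is at most $\pi^2/168$. All three numbers are less than $\kappa/2=0.0634\ldots$.
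\end{proof}

\subsection{Major arc estimates}

\begin{prp}\label{major}
Let $z=t\omega$ with $\omega=1+i\lambda$, $|\lambda|\le7$, and let $h_\sigma:=e^{-\sigma\pi i/2}z$. Uniformly for $1\le M\le3\log(1/t)$,
\[
v_1(ie^{-z})=\sum_{\sigma=\pm1}\gamma^\sigma\sqrt{\frac{2\pi}{h_\sigma}}\,e^{\kappa/h_\sigma}
\Bigl(\sum_{k<M}c_k^\sigma h_\sigma^k+O\bigl((CM)^{CM}t^M\bigr)\Bigr)+O\bigl(e^{(\kappa/2-\delta_0)/t}\bigr).
\]
Moreover, $|c_k^\sigma|\le(Ck)^{Ck}$ for $k\ge1$.
\end{prp}

\begin{proof}
Fix $\sigma$ and write $h=h_\sigma$, $q=ie^{-z}$. We sum over those $m$ with $(-1)^m=-\sigma$. For these, $P_m(q)=A((m+\frac12)z)$, where $A$ is the entire function
\[
A(\xi):=\exp\Bigl(\frac{\pi i+z}8+\frac{\sigma\pi i\xi}{4z}-\frac{\xi^2}{2z}\Bigr)
\frac{(-\sigma e^{-2\xi-z};-e^{-2z})_\infty}{(-q^2;q^2)_\infty}.
\]
Let $\Gamma$ consist of the segment from $-\pi i/4$ to $\pi i/4$ and the two rays $\pm\pi i/4+\omega\R_{\ge0}$, oriented upwards. The function $A$ has Gaussian decay between the rays, so the residue theorem gives
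\begin{equation}\label{contour}
\sum_{(-1)^m=-\sigma}P_m(q)=\frac\sigma{2z}\int_\Gamma\frac{A(\xi)\,d\xi}{1-ie^{\sigma\pi i\xi/z}}.
\end{equation}

\emph{Localization.} With $Q=e^{-2z}$ we have $(-q^2;q^2)_\infty=(Q;Q)_\infty(Q^4;Q^4)_\infty/(Q^2;Q^2)_\infty^2$. By the modularity of the eta function, this is $\exp(-\frac{\pi^2}{48z}+\frac z{12})(1+O(e^{-\delta_0/t}))$. For $\Re\xi\ge0$,
\begin{equation}\label{logpoch}
\log(-\sigma e^{-2\xi-z};-e^{-2z})_\infty
=-\sum_{r\text{ even}}\frac{e^{-2r\xi}}{2r\sinh rz}+\sigma\sum_{r\text{ odd}}\frac{e^{-2r\xi}}{2r\cosh rz},
\end{equation}
where the $r$th term is $O(r^{-2}t^{-1})$. So $\log|A(\xi)|=\Re(S_\sigma(\xi)/z)+o(1/t)$ uniformly on $\Gamma$, with
\[
S_\sigma(\xi):=\frac{\pi^2}{48}+\frac{\sigma\pi i\xi}4-\frac{\xi^2}2-\frac{\Li_2(e^{-4\xi})}8.
\]
By \eqref{circle}, $S_\sigma(i\sigma y)=i\sigma s(y)$ for $0\le y\le\pi/4$. Thus
\begin{equation}\label{height}
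\Re\frac{S_\sigma(i\sigma y)}\omega=\frac{\sigma\lambda s(y)}{1+\lambda^2},\qquad
\Re\frac{S_\sigma(\sigma\pi i/4+X\omega)}\omega=\frac14f_-(2X,\omega).
\end{equation}
On the half of $\Gamma$ through $\sigma\pi i/4$, the denominator in \eqref{contour} is bounded away from $0$. On the other half it is $\gg|e^{\sigma\pi i\xi/z}|$, so the integrand there is at most
\[
\exp\bigl(\Re(S_{-\sigma}(\xi)/z)+o(1/t)\bigr)\,|e^{-\sigma\pi i\xi/(2z)}|.
\]
The last factor is $\exp(-\pi y/(2t|\omega|^2))$ at $\xi=-i\sigma y$, and it is at most $1$ on the ray. Now apply \eqref{height}, for both signs, and Lemma~\ref{fpm}. Up to $O(e^{(\kappa/2-\delta_0)/t})$, the integral \eqref{contour} vanishes unless $\lambda$ lies in a small fixed neighborhood of $\sigma$. In that case it equals $\frac1{2h}\int A(i\sigma y)\,dy$, taken over a small fixed interval about $y_0$.

\emph{Expansion.} For $\xi=i\sigma y$ with $y$ in this interval, \eqref{logpoch} equals
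\[
\sum_{j\ge0}\bigl(F_\sigma((4j+1)t)+F_{-\sigma}((4j+3)t)\bigr),\qquad F_\pm(v):=\log(1\pm e^{-2\xi-v\omega}).
\]
The functions $F_\pm$ are holomorphic within a fixed distance of $[0,\infty)$, and Cauchy's estimate gives $F_\pm^{(k)}(v)\ll C^kk!\,e^{-v}$. So the Euler--Maclaurin formula gives an expansion through $t^{M-1}$ with remainder $O(C^MM!\,t^M)$. Its coefficients are holomorphic in $\xi$, and for $\Re\xi>0$ they can be read off from \eqref{logpoch}. Apart from the leading term $-\Li_2(e^{-4\xi})/(8z)$, the expansion is
\[
\sum_{k\text{ odd}}\frac{B_{k+1}(1/2)}{(k+1)!}(h\partial_y)^k\Bigl(s'(y)+i\sigma\bigl(y-\tfrac\pi4\bigr)\Bigr)
+\sum_{k\text{ even}}\frac{E_k}{2^kk!}(h\partial_y)^k\Bigl(\frac\sigma4\log\cot y-\frac{\pi i}8\Bigr).
\]
This is $\sum U_kh^k-z/24-\pi i/8$, and the last two terms cancel against the other factors of $A$. Hence
\[
\log A(i\sigma y)=\frac{s(y)}h+\sum_{k<M}U_k(y)h^k+O(C^MM!\,t^M).
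\]
On a fixed disc about $y_0$ we have $U_k\ll C^kk!$, so $\sum_{k<M}U_kh^k$ is bounded for $|h|\le1/(2CM)$. By Cauchy's estimate, $[h^k]g_\sigma\ll(Ck)^k$ on this disc. Likewise, $A(i\sigma y)e^{-s(y)/h}$ differs by $O((CMt)^M)$ from the truncation of $g_\sigma$ below $h^M$.

Substitute $w$ for $y$, and expand $([h^k]g_\sigma)\,dx/dw$ with remainder $O((CM)^{CM}|w|^{2(M-k)})$. Since $\Re(1/h)\gg1/t$, we may extend the Gaussian integrals to $\R$ within this error. Evaluating them gives the asserted term, and the same estimates bound $c_k^\sigma$. For $\lambda$ away from $\sigma$, that term is itself $O(e^{(\kappa/2-\delta_0)/t})$.
\end{proof}

\subsection{The Circle Method}
Apply Cauchy's formula with $t=u/(2n)$, so that $nt=\kappa/(2t)=u/2$. By Lemma~\ref{minor}, the minor arcs contribute $O(e^{(1-\delta_0)u})$. The arcs at $i$ and $-i$ give conjugate contributions. Also, $z\mapsto\bar z$ followed by conjugation turns $h_-$ into $h_+$. Since $\Re(\kappa/h_\sigma)\le(\kappa/2-\delta_0(\lambda-\sigma)^2)/t$, Proposition~\ref{major} gives
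\[
V_1(n)=2(\gamma^++\varepsilon\gamma^-)\Re\Bigl[i^{-n}\sum_{k<M}c_kI_k\Bigr]+O\bigl((CM)^{CM}t^{M+1}e^u\bigr),
\]
where
\[
I_k:=\frac{\sqrt{2\pi}\,e^{\pi i/4}}{2\pi i}\int_{t-7it}^{t+7it}(-iz)^kz^{-1/2}e^{i\kappa/z+nz}\,dz.
\]
Complete the path to a Hankel contour by two horizontal half-lines. On these $|e^{i\kappa/z}|\le e^{\kappa/(7t)}$, so $I_k$ changes by $O((Ct)^ke^{(1-\delta_0)u})$. By Hankel's formula the completed integral is
\[
(-i\partial_n)^k\Bigl(\sqrt{\frac2n}\,e^{\pi i/4}\cosh\bigl((1+i)u\bigr)\Bigr)
=\frac{e^{\pi i/4+(1+i)u}}{\sqrt{2n}}\Bigl(\frac{\beta u}n\Bigr)^kY_k\Bigl(-\frac\beta u\Bigr)+O\bigl((Ct)^k\bigr).
\]
Here we used $(\zeta^{-1}\partial_\zeta)^k(e^\zeta/\zeta)=e^\zeta\zeta^{-k-1}Y_k(-1/\zeta)$. This proves Theorem~\ref{asymp}.\qed

\section{Proof of Theorem \ref{cong}}

We apply \eqref{perron} to $g$ in the coordinate $\eta:=(2\sin2y-1)/(2\sqrt3)$, and work modulo $h^{p+1}$. The series $\sin2y$, $\cos2y$, $x'=\sqrt3/(2\cos2y)$ and $(\cot y/\cot y_0)^{1/4}$ are units of $\Z_p[[\eta]]$. Hence all $y$-derivatives of $s'$ and of $\log\cot y$ of positive order lie in $\Z_p[[\eta]]$.

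\subsection{The poles of $g$}
For $f=F'/F$, Jacobson's formula gives $F^{(p)}/F\equiv f^p+f^{(p-1)}\pmod p$. Take $F=\sin2y$, for which $F^{(p)}\equiv-F'$. We obtain $s^{(p+1)}\equiv-s''-(s'')^p$, and therefore
\[
s^{(p+1)}(y_0)\equiv2/\nu,\qquad s^{(p+2)}\equiv-s''',\qquad s^{(p+3)}\equiv-s^{(4)}\pmod p.
\]
Next, $4\sin(\frac\pi6+2x)\sin(\frac\pi6-2x)=\cos6x/\cos2x$. Differentiate the logarithm of this identity $p-1$ times at $x=0$. Since $3^{p-1}\equiv1$, we get
\begin{equation}\label{sp}
s^{(p)}(y_0)\equiv0\pmod p.
\end{equation}
With $\alpha:=s^{(p-1)}(y_0)$, these facts say that
\begin{equation}\label{sp1}
s^{(p-1)}(y)\equiv\alpha+\frac{x^2+w^2}{2\nu}\pmod{(p,\eta^5)}.
\end{equation}

Recall that $B_k(1/2)=(2^{1-k}-1)B_k$, that $pB_{p-1}\equiv-1$ (von Staudt), and that $B_{p+1}\equiv1/12$ (Kummer). So the $U_k$ with $1\le k\le p$ are integral, except that $pU_{p-2}\equiv s^{(p-1)}$ and $pU_p\equiv s^{(p+1)}/24$. The exponential series adds one more pole, from $(U_1h)^p/p!$. Hence
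\begin{equation}\label{pg}
pg\equiv h^{p-2}s^{(p-1)}g+h^p\Bigl(\frac{s^{(p+1)}}{24}-U_1^p\Bigr)g\pmod{(p,h^{p+1})}.
\end{equation}
At $y_0$, the bracket is congruent to $U_1(y_0)=\partial_hg(y_0,0)$.

\subsection{The poles of $R$}
Write $x=\sum_{m\ge1}d_m\eta^m/m$ with $d_m\in\Z_p$. Taking the logarithm of $e^{2ix}=1+2i\eta+\cdots\in\Z_p[i][[\eta]]$ shows that $d_p\equiv(2i)^{p-1}\equiv-1$. Now
\[
w^2=\nu\int_0^x\log(1+2\eta/\nu)\,dx=\nu\sum_{r,m\ge1}\frac{(-1)^{r-1}(2/\nu)^rd_m}{r(r+m)}\,\eta^{r+m}.
\]
The coefficient of $\eta^p$ is integral. Indeed, $(x/\eta)^p\equiv1\pmod{(p,\eta^{p-1})}$, so by \eqref{sp}
\[
p[\eta^p]w^2=\nu\operatorname{Res}\frac{\log(2\sin2y)\,dx}{\eta^p}\equiv\nu[x^{p-1}]\log(2\sin2y)\equiv0\pmod p.
\]
For $p<r+m<2p$, only $r=p$ gives a pole. For $r+m\le2p+2$, only $r=m=p$ gives a double pole. Consequently
\begin{equation}\label{pR}
R\equiv R_0+\frac{R_1}p-\frac{\eta^{2p-2}}{p^2}\pmod{\eta^{2p+1}},
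\end{equation}
with $R_0\in1+\eta\Z_p[\eta]$, $R_1\in\eta^{p-1}\Z_p[\eta]$, and $R_1\equiv2\eta^{p-2}x\pmod{(p,\eta^{p+2})}$.

\subsection{The poles of $\Phi$}
The terms $3\le j\le p-2$ of \eqref{perron} are integral. Indeed, the poles of $g$ do not reach them modulo $h^{p+1}$. The poles of $R$ do not appear for $j<(p-1)/2$. For $j=(p-1)/2$, the pole is multiplied by the exponent $-p/2$. For larger $j\le p-2$ the pole is at most simple, and $p$ divides $(2j-1)!!$.

For $j\le2$ only $g$ has poles. By \eqref{sp1} and \eqref{pg}, these terms contribute
\[
h^{p-2}\Bigl\langle\Bigl(\alpha+\frac{x^2+w^2}{2\nu}\Bigr)g\Bigr\rangle+h^p\langle\partial_hg\rangle
\]
to $p\Phi$ modulo $(p,h^{p+1})$.

For $j=p-1$ and $j=p$, the number $(2j-1)!!\,\nu^j/p$ is congruent to $1$ and to $-\nu$, respectively. By \eqref{pR}, modulo $(p,\eta^{2p+1})$ we have
\[
p^2R^{-j-1/2}\equiv(j+\tfrac12)\eta^{2p-2}R_0^{-j-3/2}+2(j+\tfrac12)(j+\tfrac32)\eta^{2p-4}x^2R_0^{-j-5/2}.
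\]
Since $R_0^p\equiv1\pmod{(p,\eta^p)}$, these two terms contribute
\[
-\frac{h^{p-1}}2\Bigl([\eta^0]g+[\eta^2]\frac{x^2gx'}{R^{3/2}}\Bigr)
-\frac{\nu h^p}2\Bigl([\eta^2]\frac{gx'}{R^{3/2}}+3[\eta^4]\frac{x^2gx'}{R^{5/2}}\Bigr)
\equiv-\frac{h^{p-1}}2\langle g\rangle-\frac{h^{p-2}}{2\nu}\langle x^2g\rangle.
\]
Adding the contributions and using \eqref{deriv}, we find $p\Phi\equiv\alpha h^{p-2}\Phi+h^p\Phi'\pmod{(p,h^{p+1})}$. This is Theorem~\ref{cong}.\qed

\begin{cor}\label{pole}
For every large prime $p\equiv-1\pmod{24}$ there is a $k\in\{p-3,p-1\}$ such that $[a^lb^j]J\in\Z_p$ whenever $j<k$, but $[a^0b^k]J\notin\Z_p$.
\end{cor}

\begin{proof}
If $\alpha$ is a unit, then $[h^{p-2}]\log\Phi\notin\Z_p$, and we take $k=p-3$. Otherwise $c_0,\dots,c_{p-1}$ are integral, and
\[
p[h^p]\log\Phi\equiv pc_p+c_1^p\equiv2c_1\not\equiv0\pmod p
\]
for large $p$. We then take $k=p-1$. In both cases $\log\Psi$ is integral modulo $b^{k+1}$. Finally, $[a^0b^k]J=\Im(\beta^{k+1})[h^{k+1}]\log\Phi$, and $\Im(\beta^{k+1})=\pm2^{-1-k/2}$ is a unit.
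\end{proof}

\section{Proof of Theorem \ref{gap}}

We fix the parity of $n$, and hence the series $J$. Both parts are proved by contradiction along a sequence of counterexamples, and we pass to subsequences freely. Each member of the sequence carries parameters $L$ and $\rho$ with
\[
L\to\infty,\qquad\rho\ge2,\qquad\log\rho=o(\log L).
\]
Implied constants and numbers of variables are fixed along the sequence.

A quantity is \emph{tame} if it is at most $\rho^{O(1)}$, and it is then $L^{o(1)}$. A polynomial over $K$ is \emph{tame} if its degree is tame, and a common denominator and all conjugates of its coefficients are bounded by the exponential of a tame quantity. Products of tamely many tame polynomials are tame. So are determinants of tame size with tame entries, and in particular resultants.

A number is \emph{small} if it is $O(e^{-L})$. We write $A\approx B$ if $A-B=O(e^{-ML})$ for every tame $M$. The integer $M^*:=\lceil\exp\sqrt{\log\rho\log L}\rceil$ is $L^{o(1)}$ and eventually exceeds any tame quantity. For a fixed moderate series $F$ and a tuple $\xi$ of small numbers, $F(\xi)$ denotes the value of the truncation of $F$ to total degree less than $M^*$. The terms of degree $k\le(M^*)^{O(1)}$ have total size at most $e^{o(L)-kL}$. So, up to $\approx$, this evaluation respects sums, products and substitutions, and it agrees with the usual value of a convergent series.

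\begin{lemma}\label{phase}
If $n\ge e^{2L}$ is exceptional, then there is an integer $\ell\asymp\sqrt n$ with
\[
\frac{\pi\ell}4\approx\tau\sqrt n\Bigl(1+\frac1nJ\Bigl(\frac1{\tau\sqrt n},\frac\tau{\sqrt n}\Bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Theorem~\ref{asymp} with $M=M^*$ gives $\Re[i^{-n}e^{i(u+\pi/4)}\Psi(1/u,u/n)]\approx0$. Writing $\Psi=\exp\log\Psi$, we get $\cos\bigl(u+\frac unJ(\frac1u,\frac un)+\frac\pi4-\frac{\pi n}2\bigr)\approx0$.
\end{proof}

\subsection{Proof of Theorem \ref{gap} (1)}
Let $\theta(x):=\frac{4\tau}\pi(x^{-1}+xJ(x/\tau,\tau x))$. We first show that $\theta$ is transcendental over $\C(x)$. If not, Eisenstein's theorem places the coefficients of $J(x/\tau,\tau x)$ in a finitely generated subring of $\C$. We may assume that this ring contains $\sqrt2$, $\sqrt3$ and $\tau^{\pm1}$. Specialize it into $\overline\Q$, fixing $\sqrt2$ and $\sqrt3$. We obtain an algebraic $\tau'\ne0$ such that $J(x/\tau',\tau'x)$ is integral at all large primes. By Corollary~\ref{pole}, this fails for the coefficient of $x^k$.

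Consider the real polynomials $Q$ of degree less than $D$ in each of two variables. By transcendence, they have a basis $Q_1,\dots,Q_{D^2}$ such that the series $x^{3D}Q_j(\theta(x),x^{-2})$ have orders $0\le o_1<\dots<o_{D^2}$. Put $r:=o_{D^2}+1$.

Suppose that $[N,N^3]$ contains $r$ exceptional integers $n_i$ for arbitrarily large $N$. Take $\rho=2$, $L=\frac12\log N$ and $x_i=n_i^{-1/2}$. Lemma~\ref{phase} gives integers $\ell_i\approx\theta(x_i)$, so $Q_j(\ell_i,n_i)\ll x_i^{o_j-3D}$. Hence every maximal minor of $(Q_j(\ell_i,n_i))$ is $O(N^{-D^4/4+O(D^3)})$. We fix $D$ so large that this tends to $0$. The minors in the monomial basis are fixed multiples of these and are integers, so they vanish. Thus some $Q$ of norm $1$ vanishes at all $r$ points $(\ell_i,n_i)$.

Write $x^{3D}Q(\theta(x),x^{-2})=\sum f_kx^k$. By the choice of $r$, we have $\max_{k<r}|f_k|\gg1$. The polynomial $\sum_{k<9r}f_kx^k$ has bounded coefficients and is $O(N^{-9r/2})$ at each $x_i$. The $x_i$ are $\gg N^{-9/2}$ apart. So for $k<r$, its divided difference at $x_1,\dots,x_{k+1}$ is $o(1)$. This divided difference is also $f_k+o(1)$, a contradiction.\qed

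\subsection{Tame algebraic dependence}
A tuple of complex numbers is \emph{dependent} if, along a subsequence, it is a zero of a nonzero tame polynomial over $\Q$. We then pass to that subsequence. Otherwise the tuple is \emph{independent}.

A number $y$ is \emph{accessible} from a tuple $s$ if there is a chain $y_1,\dots,y_m=y$ of fixed length with the following property. Each $y_j$ is a root of a nonzero polynomial $F_j(s,y_1,\dots,y_{j-1},Y)\in\C[Y]$, where $F_j$ is a tame polynomial over $\Q$.

\begin{lemma}\label{count}
Any $d+1$ numbers accessible from a $d$-tuple $s$ are dependent.
\end{lemma}

\begin{proof}
Join the chains into one. After dropping terms, we may assume that the leading coefficient of each $F_j$ in its last variable is nonzero at our point. Take the $D^{d+1}$ monomials in the given numbers with exponents less than $D$. Pseudo-divide them by $F_m,\dots,F_1$ in turn, using at each stage the same power of the leading coefficient for all of them. Up to a common nonzero factor, the monomials become values of polynomials of degree less than $\deg F_j$ in $y_j$ and at most $\Delta D$ in $s$. These lie in a space of dimension at most $\Delta'D^d$, where $\Delta,\Delta'$ are tame and independent of $D$. For tame $D>\Delta'$ they are tame and linearly dependent, and Cramer's rule gives a tame relation.
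\end{proof}

The next lemma is a weak form of the quantitative Eisenstein theorem \cite{BB}.

\begin{lemma}\label{eis}
Let $f\in\Q[T,X]$ be tame and monic in $X$. There is an integer $\Lambda\ge1$, with $\log\Lambda$ tame, such that the following holds. For each nonzero Puiseux root $x(T)$ of $f$ at $T=0$, all coefficients of $x$ and the inverse of its leading coefficient are integral over $\Z[1/\Lambda]$.
\end{lemma}

\begin{proof}
By Gelfond's inequality for heights of factors, we may replace $f$ by its squarefree part. It suffices to treat one root. After replacing $T$ by $T^e$ with $e\le\deg f$, we have $x=\sum_{k\ge0}a_kT^k$.

Suppose that a nonzero series is a root of a nonzero tame polynomial in $\Q[T,Y]$. Then its order is tame. Comparing lowest terms shows that its leading coefficient is a root of a nonzero tame polynomial in $\Z[Y]$. So this coefficient and its inverse are integral over a suitable $\Z[1/\Lambda]$.

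This applies to $x$. It applies to $f_X(T,x)=bT^m+\cdots$, which is a root of $\operatorname{Res}_X(f,Y-f_X)$. For $1\le k\le m$, implicit differentiation gives $x^{(k)}/k!=P_k(T,x)/f_X(T,x)^{2k-1}$ with $P_k$ tame. This series is a root of the nonzero polynomial $\operatorname{Res}_X(f,f_X^{2k-1}Y-P_k)$, and $a_k$ is either $0$ or its leading coefficient. So one $\Lambda$ serves for $a_0,\dots,a_m$, $b^{-1}$ and the coefficients of $f$. For $k>m$, the coefficient of $T^{k+m}$ in $f(T,x)=0$ expresses $ba_k$ as a polynomial over $\Z[1/\Lambda]$ in $a_0,\dots,a_{k-1}$.
\end{proof}

\subsection{A nonvanishing criterion}

\begin{prp}\label{runge}
Let $E\in K[[X_1,\dots,X_N]]$ be a fixed moderate series with the following property.
\begin{itemize}
\item[(P)] For every large prime $p\equiv-1\pmod{24}$ there is a $k\le p$ such that the coefficient of $X_1^k$ is not in $\Z_p$, while every monomial not divisible by $X_1^k$ has its coefficient in $\Z_p$.
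\end{itemize}
Let $\xi_1,\dots,\xi_N$ be small, with $\xi_1\ne0$. Suppose that all of them are accessible from a subtuple $(\xi_i)_{i\in I}$ consisting of reciprocals of positive integers at most $e^{\rho L}$. Then $E(\xi)\approx0$ is impossible.
\end{prp}

\begin{proof}
\emph{Step 1: Noether normalization.} Start with $(t_1,\dots,t_N)=\xi$ and $j=N$. Suppose that $t_1,\dots,t_j$ satisfy a tame relation. Replace $t_i$ by $t_i-\lambda_it_j$ for $i<j$, with tame integers $\lambda_i$ chosen so that the relation becomes monic in $t_j$, up to a constant factor. Then lower $j$ by one. The process stops at an independent tuple $t=(t_1,\dots,t_d)$.

The relations found define a free $\Q[T]$-algebra of tame rank, where $T=(T_1,\dots,T_d)$. Each $\xi_j$ is a tame linear form in $t_1,\dots,t_N$. Taking characteristic polynomials in this algebra, we get tame polynomials $F_j(T,X_j)$ over $\Q$, monic in $X_j$, with $F_j(t,\xi_j)=0$. Since $\xi_1\ne0$, we may assume that $F_1(T,0)\ne0$.

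The rational number $F_j(0,0)$ is at most $e^{-L+o(L)}$ in size and has denominator $e^{o(L)}$, so it is $0$. In particular $d\ge1$. By Weierstrass preparation,
\[
\mathcal O:=K[[T,X_1,\dots,X_N]]/(F_1,\dots,F_N)
\]
is free of tame rank over $K[[T]]$. Let $\mathcal N\in K[[T]]$ be the determinant of multiplication by $E$ on $\mathcal O$. Then $\mathcal N\in E\mathcal O$.

\emph{Step 2: $\mathcal N$ is nonzero of tame order.} Choose a vector $\lambda\in\Z^d$ of tame size with $F_1(\lambda,0)\ne0$, and let $S$ be a variable. Then
\[
\mathcal N(\lambda S)=\prod E(x_1(S),\dots,x_N(S)),
\]
where $x_j$ runs, with multiplicity, over the Puiseux roots of $F_j(\lambda S,X)$ that vanish at $S=0$. Every $x_1$ is nonzero of tame order.

Let $\Lambda$ be the product of the integers that Lemma~\ref{eis} gives for these $N$ polynomials. By the prime number theorem for progressions, there is a tame prime $p\nmid\Lambda$ to which (P) applies. Extend $K\subset\Q_p$ to $\overline\Q\subset\overline\Q_p$, and consider the coefficient of $S^{k\ord x_1}$ in $E(x_1,\dots,x_N)$. The monomial $X_1^k$ makes a nonintegral contribution. Its proper multiples make none, and all other monomials make integral contributions. So this coefficient is nonzero. Each factor therefore has tame order, and so does $\mathcal N$.

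Let $\mathfrak m:=(T,X_1,\dots,X_N)$. The dimension of $K[[T]]/((\mathcal N)+(T)^M)$ is at most $M^{d-1}\ord\mathcal N$. Hence there is a tame $\Delta$ with
\begin{equation}\label{hilb}
\dim_\Q K[[T,X]]/\bigl((E,F_1,\dots,F_N)+\mathfrak m^M\bigr)\le\Delta M^{d-1}\qquad\text{for all }M\ge1.
\end{equation}

\emph{Step 3: the auxiliary polynomial.} The numbers $t_1,\dots,t_d$ are accessible from a maximal independent subtuple of $(\xi_i)_{i\in I}$. By Lemma~\ref{count}, that subtuple has at least $d$ entries. Choose $d$ of them.

Put $M:=dD\lceil\rho\rceil+3$, with $D$ tame and so large that $D^d>\Delta M^{d-1}$. By \eqref{hilb}, there is a nonzero polynomial $P$ over $\Q$ in the $d$ chosen variables, of degree less than $D$ in each, such that
\[
P\equiv HE+\sum_jH_jF_j\pmod{\mathfrak m^M}
\]
for some $H,H_j\in K[T,X]$ of degree less than $M$. This is a homogeneous linear system over $\Q$ in the coefficients of $P,H,H_j$. It has tame size and, as $E$ is moderate, tame logarithmic height. By Cramer's rule we may take $P\ne0$, $H$ and the $H_j$ to be tame.

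Suppose that $E(\xi)\approx0$, and evaluate at $(t,\xi)$. We get $|P(\xi)|\le e^{-ML+o(L)}$. But $P(\xi)\ne0$ by independence, and $P(\xi)$ is rational with denominator at most $e^{dD\rho L+o(L)}$. This contradicts the choice of $M$.
\end{proof}

\subsection{Proof of Theorem \ref{gap} (2)}
Suppose that no $\delta_1$ works. Then there is a sequence of triples as in the statement with $n_1\to\infty$ and $\log\log n_3\sim\log\log n_1$. Put $N_i:=\sqrt{n_i}$, $L:=\log N_1$ and $\rho:=(\log n_3)/L$. Then $\log\rho=o(\log L)$. Let $\ell_i$ be as in Lemma~\ref{phase}. Below, ``accessible'' means accessible from the six small numbers $1/n_i$, $1/\ell_i$.

\emph{Eliminating $\pi$.} Put $a_i:=1/(\tau N_i)$, $b_i:=\tau/N_i$ and $R_i:=\ell_iN_3/(\ell_3N_i)\asymp1$. Dividing the relations of Lemma~\ref{phase} gives
\begin{equation}\label{rel}
J(a_i,b_i)\approx n_i(R_i-1)+\frac{R_in_i}{n_3}J(a_3,b_3)\qquad(i=1,2).
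\end{equation}

\emph{Eliminating $\tau$.} Write $J=J_0+J_aa+J_bb+a^2H_0+abH_1+b^2H_2$, assigning each monomial of degree at least $2$ to one of the last three terms. Put $\chi(T):=J_a/T+J_bT$, and suppose first that $\chi'(\tau)\ne0$. Since $n_3\ge N_2^6$, the case $i=2$ of \eqref{rel} gives
\[
N_2\bigl(n_2(R_2-1)-J_0\bigr)=\chi(\tau)+O(1/N_2).
\]
So the left side equals $\chi(\tau_0)$ for some $\tau_0=\tau+O(1/N_2)$, and $\tau_0$ is accessible. The numbers
\[
\xi_1:=\frac{\tau_0}{N_1},\qquad A_i:=\frac1{\tau_0N_i}\quad(i=1,2,3),\qquad B_i:=\frac{n_1}{\tau_0N_i}\quad(i=2,3)
\]
are small and accessible. Write $\tau=\tau_0v$ with $v=1+\xi_1y$. Then $y\ll N_1/N_2$ is small, and
\begin{equation}\label{ab}
a_i=A_i/v,\qquad b_1=\xi_1v,\qquad b_2=\xi_1^2B_2v,\qquad b_3=\xi_1^2B_3v.
\end{equation}
Multiply the case $i=2$ of \eqref{rel} by $N_2$. With the $H_j$ evaluated at $(a_2,b_2)$, it becomes
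\[
\tau_0\chi'(\tau_0)\xi_1y+\frac{J_a\xi_1^2y^2}{\tau_0v}
+\frac1{N_2}\Bigl(\frac{H_0}{\tau_0^2v^2}+H_1+\tau_0^2v^2H_2\Bigr)\approx\frac{R_2N_2^3}{n_3}J(a_3,b_3).
\]
Dividing by $\tau_0\chi'(\tau_0)\xi_1$, whose modulus is $\asymp1/N_1$, we obtain
\begin{equation}\label{fix}
y\approx Z_1y^2v^{-1}+Z_2v^{-2}H_0+Z_3H_1+Z_4v^2H_2+Z_5J(a_3,b_3),
\end{equation}
where $Z_1,\dots,Z_5$ are small and accessible. By \eqref{rel}, the accessible numbers $Z_6:=n_1(R_1-1)-J_0$ and $Z_7:=R_1n_1/n_3$ are small too.

Let $\xi$ list $\xi_1$, the $A_i$, $B_i$ and $Z_j$, and the six numbers $1/n_i$, $1/\ell_i$. Let $X$ be a corresponding tuple of independent variables. After the substitution \eqref{ab}, the relation \eqref{fix} reads $y\approx\mathcal H(\xi,y)$ for a fixed moderate series $\mathcal H(X,Y)$ with $\mathcal H(0,Y)=0$. By Lagrange inversion, the formal solution of $Y=\mathcal H(X,Y)$ is
\[
\mathcal Y(X)=\sum_{m\ge1}\frac1m[Y^{m-1}]\mathcal H(X,Y)^m,
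\]
which is moderate. The map $\mathcal H(\xi,\cdot)$ is a contraction on small numbers, so $y\approx\mathcal Y(\xi)$.

\emph{Conclusion.} Let $E(X)$ be the moderate series obtained from
\[
J(a_1,b_1)-J_0-Z_6-Z_7J(a_3,b_3)
\]
by the substitution \eqref{ab} with $v=1+X_1\mathcal Y(X)$. The case $i=1$ of \eqref{rel} says that $E(\xi)\approx0$.

We check (P), with $p$ and $k$ as in Corollary~\ref{pole}. The series $J$ and $H_j$ are $p$-integral modulo $b^{k-2}$, and $X_1^2$ divides $b_2$ and $b_3$. So $\mathcal H$ is $p$-integral modulo $X_1^{2k-4}$. By iteration the same holds for $\mathcal Y$, and hence for $v^{\pm1}$ and $J(a_3,b_3)$. Since $2k-4>k$, the only nonintegral terms of $E$ modulo $X_1^{k+1}$ come from $X_1^k\,[b^k]J(A_1,b)$. Thus (P) holds, contradicting Proposition~\ref{runge}.

Finally, suppose that $\chi'(\tau)=0$. As $J_a\ne0$, we have $\tau^2=J_a/J_b\in K$, so $\tau$ is itself accessible. The same argument then applies with $\tau_0=\tau$ and $v=1$, and without $Z_1,\dots,Z_5$.\qed

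\section{Proof of Theorem \ref{main}}

\subsection{Andrews' Conjecture 3}
List the exceptional integers of one parity as $e_1<e_2<\cdots$. For large $j$, Theorem~\ref{gap} (1) gives $e_{j+r}>e_j^3$. Applying Theorem~\ref{gap} (2) to $e_j,e_{j+r},e_{j+2r}$, we get
\[
\log\log e_{j+2r}\ge(1+\delta_1)\log\log e_j.
\]
Hence $e_j\le X$ implies $j\ll\log\log\log X$. This proves part (1).

\subsection{Andrews' Conjecture 4}
Theorem~\ref{asymp} with $M=2$ gives
\begin{equation}\label{two}
V_1(n)=(-1)^{\lfloor n/2\rfloor}C_n\bigl(\cos\theta_\varepsilon(n)+O(1/n)\bigr),\qquad
\theta_\varepsilon(x):=\tau\sqrt{x-c_1}+\frac{\varepsilon\pi}4,
\end{equation}
where $0<C_n\asymp e^u/\sqrt n$. The zeros of $\cos\theta_\varepsilon$ are the numbers
\[
x_j:=\frac{\pi^2}G\Bigl(j+\frac12\Bigr)^2+\frac{5\sqrt3}{216}+(-1)^j\frac{\sqrt2}3\qquad\text{with }(-1)^j=\varepsilon.
\]
Since $\theta_\varepsilon'(x)\asymp x^{-1/2}$, the cosine determines the sign in \eqref{two} unless $|n-x_j|\ll n^{-1/2}$ for some $j\equiv n\pmod2$. For each large $j$, this happens for at most one $n$.

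So along each parity class, $(-1)^{\lfloor n/2\rfloor}V_1(n)$ changes sign exactly once near each large $x_j$ of that class, possibly passing through one zero, and nowhere else. Let $m_j=x_j+O(1)$ be the integer congruent to $j$ modulo $2$ such that the new sign first occurs at $m_j+2$. For large $n$ we then have $V_1(n)V_1(n+2)<0$, except when $n=m_j$, or when $n=m_j-2$ and $V_1(m_j)=0$.

If $V_1(m_j)\ne0$, the failing blocks near $x_j$ are the two that contain both $m_j$ and $m_j+2$. If $V_1(m_j)=0$, they are the four that contain $m_j$. There are $\sqrt{GX}/\pi+O(1)$ indices $j$ with $m_j\le X$. By part (1), only $O(\log\log\log X)$ of them have $V_1(m_j)=0$. This proves part (2).\qed

\section{Andrews' Conjectures 5 and 6}

Conjectures~5 and~6 of \cite{A} ask for infinitely many $N$ such that $V_1(N),V_1(N+1),V_1(N+2)$ have one sign and include a local minimum of $|V_1|$. El Bachraoui \cite{EB} found such $N$ along subsequences of the zeros of the leading term. We can now account for all large ones.

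\begin{cor}
For large $N$, the numbers $V_1(N),V_1(N+1),V_1(N+2)$ have the same sign if and only if $N=m_j$ for some $j$ with $V_1(m_j)\ne0$. In that case $N$ and $N+2$ are strict local minima of $|V_1|$. The number of such $N\le X$ is $\sqrt{GX}/\pi+O(\log\log\log X)$.
\end{cor}

\begin{proof}
By Section~6, these $m_j$ are the only large $N$ with $V_1(N)V_1(N+2)>0$, and their number is as stated. Let $N=m_j$ be one of them, and put $\varepsilon=(-1)^j$. Then $V_1(N)$ has the sign of $(-1)^{\lfloor N/2\rfloor}\sin\theta_\varepsilon(x_j)$. For $n=x_j+O(1)$ we have $\cos\theta_{-\varepsilon}(n)=\varepsilon\sin\theta_\varepsilon(x_j)+o(1)$. Also $(-1)^{\lfloor(N+1)/2\rfloor}=\varepsilon(-1)^{\lfloor N/2\rfloor}$, so $V_1(N+1)$ has the same sign as $V_1(N)$. By \eqref{two}, $|V_1|$ is $\asymp e^{\tau\sqrt N}/\sqrt N$ at $N-1$, $N+1$ and $N+3$, and it is $\ll e^{\tau\sqrt N}/N$ at $N$ and $N+2$.
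\end{proof}

Since $\pi^2/G=9.7243\ldots$, Andrews' inequality $N_j>10j^2$ can hold for a subsequence of the triples, as in \cite{EB}, but not for the complete list. The table compares $x_j$ with the starting points $N_j$ recorded in \cite[Table 1]{FMRS}. In each column, $N_j$ is the largest integer below $x_j$ that is congruent to $j$ modulo $2$.
\[
\small
\begin{array}{c|cccccccccc}
j&5&6&7&8&9&10&11&12&13&14\\\hline
N_j&293&410&545&702&877&1072&1285&1518&1771&2044\\
x_j&293.7&411.4&546.6&703.1&877.2&1072.6&1285.6&1519.9&1771.8&2045.0
\end{array}
\]

\begin{thebibliography}{99}
\bibitem{A} G.E. Andrews, \textit{Questions and conjectures in partition theory}, Amer. Math. Monthly 93 (1986), 708--711.
\bibitem{BB} Yu. Bilu and A. Borichev, \textit{Remarks on Eisenstein's theorem}, arXiv:1112.2290.
\bibitem{BP} E. Bombieri and J. Pila, \textit{The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989), 337--357.
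\bibitem{EB} M. El Bachraoui, \textit{Proofs for Andrews' Conjectures 5 and 6 on $v_1(q)$}, arXiv:2604.08013.
\bibitem{FMRS} A. Folsom, J. Males, L. Rolen, and M. Storzer, \textit{Oscillating asymptotics and conjectures of Andrews}, arXiv:2305.16654.
\bibitem{GSWZ} S. Garoufalidis, P. Scholze, C. Wheeler, and D. Zagier, \textit{The Habiro ring of a number field}, arXiv:2412.04241.
\bibitem{GZ} S. Garoufalidis and D. Zagier, \textit{Asymptotics of Nahm sums at roots of unity}, Ramanujan J. 55 (2021), 219--238.
\bibitem{K} J. Kalita, \textit{Exceptional sign pairs in oscillatory asymptotics and conjectures of Andrews}, arXiv:2607.20858.
\bibitem{KKSW} J. Kalita, D. Kundu, M. Storzer, and X. Wang, \textit{On a conjecture of Andrews and almost alternating sign patterns}, arXiv:2607.01210.
\bibitem{W} A.J. Wilkie, \textit{Diophantine properties of sets definable in o-minimal structures}, J. Symbolic Logic 69 (2004), 851--861.
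\bibitem{Z} D. Zagier, \textit{The dilogarithm function}, Frontiers in number theory, physics, and geometry II, Springer, Berlin (2007), 3--65.
\end{thebibliography}
\end{document}
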